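# A Threshold for the Krylov Complexity Peak in Mixed Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Krylov complexity of the infinite-temperature thermofield double state for Berry–Robnik spectra, in which a fraction $\rho$ of the levels forms a GOE or GUE block and the others are uncorrelated. We prove that, at large dimension, the complexity peak has a threshold. For $\rho$ below a positive constant there is no extensive peak, although the Brody parameter is positive. For $\rho\ge0.924$ the peak is proportional to the dimension, although the spectrum has no level repulsion when $\rho<1$. The threshold is protected at late times by nearly degenerate pairs of levels, which hold the complexity below its plateau by an amount decaying more slowly than $t^{-2}$.

**Introduction.** Level statistics is the oldest test of quantum chaos. Classically chaotic systems are expected to follow random matrix theory [1], and integrable systems to have Poisson spectra [2]. A typical Hamiltonian lies in between, with regular islands in a chaotic sea. Its spacings are often fitted by the Brody distribution [3]. Deep in the semiclassical regime, the expected law is that of Berry and Robnik: an independent superposition of regular and chaotic levels [4,5].

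Krylov complexity [6,7] offers a dynamical test. For a thermofield double (TFD) state in a chaotic system, it overshoots its late-time plateau [7,8]. This Krylov complexity peak (KCP) has been proposed as an order parameter [9]. Huh, Jeong, Pando Zayas and Pedraza [10] compared it with the Brody parameter $b$ in $2\times2$ ensembles and, numerically, in two larger models. They found that the peak shrinks with $b$, and took its absence as a sign of integrability.

Later work has sharpened this picture. Exact expressions are known for two and three levels [11,12]. Basu, Das and Madlala [13] obtain the GOE and GUE peaks, and the absence of a Poisson peak, under the hypothesis that the Krylov kernel is close to that of an equally spaced spectrum. Erdmenger et al. [14] remove false peaks by unfolding, and observe numerically that merging two symmetry sectors can hide a true one. To our knowledge, none of these works controls the exact complexity of a large mixed spectrum.

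In this Letter we do so for Berry–Robnik spectra, with no approximation of the Krylov basis. We prove that the extensive peak switches on at a strictly positive chaotic fraction. The longer estimates are given in full in the Supplemental Material.

**Preliminaries.** Let $H$ have distinct eigenvalues $E_1,\dots,E_L$. The infinite-temperature TFD evolves as

$$|\psi(t)\rangle=L^{-1/2}\sum_j e^{-iE_jt}|j\rangle\otimes|j\rangle ,$$

which we regard as a vector in $\mathbb C^L$. The Lanczos algorithm gives a basis $|K_n\rangle$ in which $H$ is tridiagonal. The complexity is $C(t)=\sum_n n|\langle K_n|\psi(t)\rangle|^2$.

The first $n$ Krylov vectors span the vectors $(p(E_j))_j$ with $\deg p<n$. Let $P=P^{(n)}$ be the orthogonal projector on this span. It is real, and $|P_{ij}|\le\frac12$ for $i\ne j$. From $C=\sum_{n=1}^L(1-\langle\psi|P^{(n)}|\psi\rangle)$ we get the kernel representation used in [13,14],

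$$C(t)=C_\infty-\frac1L\sum_{n=1}^L\sum_{i\ne j}P^{(n)}_{ij}\cos (E_i-E_j)t,\qquad C_\infty=\frac{L-1}2 .\tag{1}$$

The growth rate obeys

$$|C'(t)|\le\max_j|E_j| .\tag{2}$$

Indeed, let $\hat n$ be the Krylov position. Then $H(\alpha)=e^{i\alpha\hat n}He^{-i\alpha\hat n}$ is a trigonometric polynomial of degree one, so $i[\hat n,H]=\frac12[H(\pi/2)-H(-\pi/2)]$.

For an ensemble with averaged complexity $\bar C$, the KCP is $\Delta C=\sup_t\bar C(t)-C_\infty\ge0$. We rescale $x_j=LE_j$ and $\tau=t/L$, and study the deficit

$$D_L(\tau)=\frac{C_\infty-\bar C(L\tau)}L=\frac1L\,\mathbb E\sum_{i\ne j}P_{ij}\cos\tau(x_i-x_j).\tag{3}$$

Here $\mathbb E$ includes a uniform average over $n$. The values $n=1,L-1,L$ contribute $o(1)$ and will be omitted.

We write $\lesssim$ for an inequality up to a constant independent of $L$, $\rho$ and $\tau$. The symbol $o(1)$ refers to $L\to\infty$ with all other parameters fixed.

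**Eigenvalue statistics of a divided phase space.** Fix $\rho\in[0,1]$. The spectrum has $M=\lfloor\rho L\rfloor$ *chaotic* levels, with joint density proportional to

$$\prod_{k<l}|E_k-E_l|^\beta\,e^{-\beta M\sum_kE_k^2},\qquad\beta=1\text{ (GOE) or }2\text{ (GUE)} .$$

The other $N=L-M$ levels are *regular*. They are drawn independently from the semicircle $\sigma(E)=\frac2\pi\sqrt{1-E^2}$, so the mean density of states does not depend on $\rho$. Their intensity in the variable $x$ is $\lambda(x)=(N/L)\sigma(x/L)$.

We use three known facts.

* **(R1)** The expected number of ordered $k$-tuples of distinct chaotic levels in an $x$-interval $I$ is $\lesssim_k(\rho|I|)^k$ [15, Theorem 2]. By independence, the whole spectrum obeys the bound $\lesssim_k|I|^k$.
* **(R2)** The empirical distribution of the $E_j$ tends to $\sigma$, and $\mathbb E\max|E_j|\le1+o(1)$. The event $\max|E_j|>2$ has probability exponentially small in $M$ [16].
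* **(R3)** The expected number of chaotic pairs with $|x_i-x_j|\le r$ is $\lesssim(r^2+o(1))L$. This is level repulsion for the bulk two-point function [17], with (R1) controlling the edges.

For small $\rho>0$ this spectrum has a positive Brody parameter. In units of the mean spacing, the probability of an empty interval of length $s$ is $e^{-(1-\rho)s}[1-\rho s+O(\rho^3s^3)]$ [4]. The second moment of the spacing is twice the integral of this function, which gives $2-2\rho^2+O(\rho^3)$. For the Brody law it is

$$\Gamma\!\left(1+\tfrac2{1+b}\right)\Big/\Gamma\!\left(1+\tfrac1{1+b}\right)^2=2-2b+O(b^2).$$

Matching the two gives

$$b=\rho^2+O(\rho^3).\tag{4}$$

**Threshold for the peak.** Put $\rho_0=(1-3\pi/64)^{1/2}=0.9234\ldots$

**Theorem.** *For both the GOE and the GUE there are constants $\rho_*,c>0$ with the following properties.*

*(a) If $0\le\rho\le\rho_*$, then*

$$\liminf_{L\to\infty}D_L(\tau)\ge c\,(1+\tau)^{-1.9}\ \text{ for all }\tau\ge0,\qquad\lim_{L\to\infty}\frac{\Delta C}L=0 .$$

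*For every $T$ and all large $L$, the curve $\bar C(t)$ lies strictly below $C_\infty$ on $0\le t\le TL$.*

*(b) If $\rho_0<\rho\le1$, then*

$$\liminf_{L\to\infty}\frac{\Delta C}L\ge c\,(\rho^2-\rho_0^2)^2 .$$

**Mostly chaotic spectra.** Part (b) follows by comparing two estimates of the area under $D_L$. Integrate (3) against $e^{-\tau^2/T^2}$ over $\tau>0$. A pair at distance $r$ receives the weight $\frac{\sqrt\pi}2Te^{-T^2r^2/4}$, whose integral over $r$ is $\pi$.

Ordered pairs containing a regular level have limiting density $(1-\rho^2)\int\sigma^2\,dE$ per level and per unit $r$, and $\int\sigma^2dE=16/(3\pi^2)$. Chaotic pairs contribute $O(1/T)$, by (R3) and (R1). Since $|P_{ij}|\le\frac12$,

$$\int_0^\infty e^{-\tau^2/T^2}D_L\,d\tau\le\frac8{3\pi}(1-\rho^2)+O(1/T)+o(1).$$

On the other hand, (2) and $C(0)=0$ give $D_L\ge\frac12-\tau-o(1)$ on $[0,\frac12]$. At later times $D_L\ge-\Delta C/L$. The same integral is therefore at least $\frac18-T\Delta C/L-O(T^{-2})-o(1)$. Hence

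$$T\,\frac{\Delta C}L\ge\frac8{3\pi}(\rho^2-\rho_0^2)-O(1/T)-o(1).$$

Taking $T$ to be a large multiple of $(\rho^2-\rho_0^2)^{-1}$ proves (b). ∎

**Mostly regular spectra.** Part (a) is more delicate. The deficit tends to zero at late times, so even a weak chaotic correction might change its sign. We therefore need the exact dependence of $P_{ij}$ on the pair.

Let the pair sit at $x,y$, and call the other $L-2$ levels the *background*. For a set $S$ of levels, let $\Delta(S)$ be its Vandermonde determinant and $\pi_S(x)=\prod_{l\in S}(x-x_l)$. Summing over subsets of the background, define

$$Z_m(x,y)=\sum_{|S|=n-m}\Delta(S)^2\,[\pi_S(x)\pi_S(y)]^m,\qquad Z_m(z)=Z_m(z,\bar z).$$

Then $K(x,y)=Z_1(x,y)/Z_0$ is the reproducing kernel of the polynomials of degree $<n$, for the norm $\sum_l|p(x_l)|^2$ on the background. Write $K(z)=K(z,\bar z)$ and $A=1+K$. The Cauchy–Binet formula gives the matrix element of the pair as

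$$P(x,y)=\frac{K(x,y)}{A(x)A(y)-K(x,y)^2}=\frac{Z_1(x,y)}{Z_0+Z_1(x)+Z_1(y)+(x-y)^2Z_2(x,y)} .\tag{5}$$

Setting $y=x$ inside each $Z_m$ turns (5) into a Lorentzian in $r=y-x$:

$$\mathcal L_x(r)=\frac{a}{1+r^2/w^2},\qquad a(x)=\frac{K}{1+2K},\qquad w(x)^2=\frac{Z_0+2Z_1}{Z_2}.\tag{6}$$

Its Fourier transform, $\pi aw\,e^{-\tau w}$, is positive. For a background with $N-2$ regular and $M$ chaotic levels, set

$$\mathcal I_L(\tau)=\frac\pi L\,\mathbb E\int\lambda(x)^2a(x)w(x)\,e^{-\tau w(x)}\,dx .$$

The Supplemental Material proves three estimates for $\rho\le1/4$.

**Proposition 1.** *For every $T$ there is $c_T>0$ such that $\liminf_LD_L(\tau)\ge c_T-3\sqrt\rho$ for $0\le\tau\le T$.*

**Proposition 2.** *For $T\ge2$ we have $\limsup_L\sup_{\tau\ge T}|D_L(\tau)|\lesssim T^{-1/2}$. For $\tau\ge2$,*

$$D_L(\tau)\ge\mathcal I_L(\tau)-O(\tau^{-1.98})-o(1).$$

**Proposition 3.** *There is $\rho_1>0$ such that $\liminf_L\mathcal I_L(\tau)\ge\tau^{-1.88}$ for all $\rho\le\rho_1$ and all $\tau$ above an absolute constant.*

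*Proof of (a).* Propositions 2 and 3 give a constant $\tau_1$ such that $\liminf D_L(\tau)\ge\tau^{-1.9}$ for $\tau\ge\tau_1$ and $\rho\le\min(\rho_1,\frac14)$. Choose

$$\rho_*=\min\{\rho_1,\ 1/4,\ (c_{\tau_1}/6)^2\}.$$

Proposition 1 then gives $\liminf D_L\ge c_{\tau_1}/2$ on $[0,\tau_1]$, which proves the lower bound.

By (2) and (R2), the functions $D_L$ are uniformly Lipschitz. They are therefore positive on all of $[0,T]$ once $L$ is large. Proposition 2 now yields $\limsup\Delta C/L\lesssim T^{-1/2}$ for every $T$. ∎

**Discussion.** The theorem extends the comparison between the KCP and level statistics in [10] to arbitrarily large mixed spectra, and changes its interpretation. By (4), there is a whole interval of positive Brody parameters on which the limiting peak $\Delta C/L$ is zero. A vanishing peak is thus compatible with a chaotic sea of positive volume. Conversely, the peak survives for $\rho_0<\rho<1$, where levels do not repel at short distance.

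The mechanism is a competition between time scales. Level repulsion limits the contribution of chaotic pairs at distance about $1/\tau$ to order $\tau^{-2}$. Close pairs containing a regular level produce the Lorentzians (6). Voids in the regular spectrum make narrow Lorentzians frequent enough for these pairs to dominate at all late times.

Several questions remain open. Our $\rho_*$ is not explicit, and the exponent $1.9$ is not optimized. We have not shown that the two regimes meet at a single critical fraction. The theorem concerns ensemble averages at infinite temperature with a semicircular density of states. It also omits dynamical tunneling, which produces fractional level repulsion at finite $\hbar$ [18], so it does not contradict the finite-size data of [10].

# Supplemental material

Section I collects common tools. Sections II–IV prove Propositions 1–3. Throughout, $\eta=1/200$.

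## I. Auxiliary estimates

*Sums over levels.* For weights $c_l\in[0,1]$, which may depend on the spectrum in any way, put

$$F(x)=\sum_l\frac{c_l\,(x-x_l)}{1+(x-x_l)^2},\qquad W(x)=\sum_l\frac1{1+(x-x_l)^2}.$$

Divide the line into unit cells $I$, containing $N_I$ levels. For every $p\ge2$,

$$\mathbb E\sum_I(1+N_I)\sup_I(|F|+W)^p\lesssim_pL,\qquad\mathbb E\sup_IW^p\lesssim_p1 .\tag{S1}$$

To see this, note that on each cell $F$ equals the discrete Hilbert transform of the sequence $\sum_{x_l\in I}c_l$, up to an error $O(\sum_{I'}N_{I'}/(1+\operatorname{dist}(I,I')^2))$. The same convolution bounds $W$.

Both operators are bounded on $\ell^p$, the first by the theorem of M. Riesz [19]. By Hölder's inequality, the first sum in (S1) is $\lesssim\sum_IN_I^{p+1}$. Its mean is $O(L)$ by (R1) and (R2). The second bound follows from (R1) and Minkowski's inequality.

*Localized polynomials.* With $\sin\vartheta=r/(3L)$, the Fejér kernel

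$$f_d(r)=\left(\frac{\sin d\vartheta}{d\sin\vartheta}\right)^2$$

is a polynomial in $r$ of degree $2d-2$. It satisfies $f_d(0)=1$ and

$$0\le f_d(r)\le\min\{1,(3L/(dr))^2\}\qquad(|r|\le3L).\tag{S2}$$

*Determinantal identities.* Give the $(n-m)$-subsets $S$ of a set of levels the weights $\Delta(S)^2|\pi_S(z)|^{2m}$. Let $P^{z,m}$ project on the vectors $((x_l-z)^mp(x_l))_l$ with $\deg p<n-m$. Cauchy–Binet gives, for diagonal $g$,

$$\langle1_{l\in S}\rangle=P^{z,m}_{ll},\qquad\Big\langle\prod_{l\in S}(1+g_l)\Big\rangle=\det(1+P^{z,m}gP^{z,m}).\tag{S3}$$

The range of $P^{z,m}$ has codimension $m$ in the range of the projector $P$ of the same set of levels. Hence

$$\Big|\sum_l(P_{ll}-P^{z,m}_{ll})g_l\Big|\le m\max_l|g_l| .\tag{S4}$$

*A trace inequality.* Add one regular level at $x$ to a background with $N-2$ regular levels. Its diagonal element of $1-P$ is $1/A(x)$. The trace of $1-P$ is $L-1-n$, of which the chaotic levels supply at most $M$. Since the regular levels are exchangeable, at each fixed $n$,

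$$\mathbb E\int\frac{\lambda(x)}{A(x)}\,dx\ge L-1-n-M .\tag{S5}$$

## II. Finite times

We prove Proposition 1. Split the vector $(e^{-i\tau x_j})_j$ into its regular and chaotic parts. Since $0\le P\le1$, the pairs in (3) containing a chaotic level contribute at least $-(2\sqrt{NM}+M)/L\ge-3\sqrt\rho$.

For regular pairs, let $V$ be the space of polynomials of degree $<n$ with the background inner product. Put $k_x=K(\cdot,x)$. Expanding (5) in a geometric series gives

$$P(x,y)=\langle\Phi(x),\Phi(y)\rangle,\qquad\Phi(x)=\bigoplus_{m\ge0}\frac{k_x^{\otimes(2m+1)}}{A(x)^{m+1}}\in\bigoplus_{m\ge0}V^{\otimes(2m+1)} .$$

The regular pairs therefore contribute

$$\frac{N-1}{NL}\,\mathbb E\|v\|^2,\qquad v=\int\lambda(x)e^{i\tau x}\Phi(x)\,dx .$$

This is nonnegative for each $n$. It suffices to prove $\mathbb E\|v\|^2\gtrsim_TL$ for each $n\in[L/4,L/2]$, which we do with a test vector.

Let $q=f_d^2$ with $d=\lfloor L/20\rfloor$. Then $q\ge0.9$ on $[-1,1]$, and $q(r)\lesssim(1+|r|)^{-4}$ by (S2). For $|y|\le L$, both $q_y=q(\cdot-y)$ and $\tilde q_y=(\cdot-y)q_y$ belong to $V$.

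For a real polynomial $\Pi(\alpha,\alpha')=\sum c_{jk}\alpha^j\alpha'^k$, define

$$\Theta_y=\sum_{j,k}c_{jk}\,q_y^{\otimes(1+2j+k)}\otimes\tilde q_y^{\otimes k},\qquad\Theta=\int_{-L}^Le^{i\tau y}\Theta_y\,dy .$$

We set $\Theta=0$ if some level lies outside $[-2L,2L]$. With $r=x-y$, the reproducing property gives

$$\langle\Theta_y,\Phi(x)\rangle=\frac{q(r)}{A(x)}\,\Pi\!\left(\frac{q(r)^2}{A(x)},\frac{r\,q(r)^2}{A(x)}\right).$$

Because $A\ge1$, the arguments of $\Pi$ stay in a fixed compact rectangle. Choose $\Pi$ to approximate there, within $\epsilon$, the continuous function

$$\Xi(\alpha,\alpha')=\left(\alpha-\tfrac1{16}\right)_+\left(1-(1+T)|\alpha'|/\alpha\right)_+ .$$

Wherever $\Xi\ne0$ we have $|r|\le1/(1+T)$, so $\cos\tau r\ge\frac12$. Moreover $(q/A)\,\Xi\gtrsim1$ when $A\le8$ and $|r|\le1/(2+2T)$. By (S5), $\mathbb E\int\lambda\,1_{A\le8}\,dx\ge L/8-1$. Therefore

$$\operatorname{Re}\mathbb E\langle\Theta,v\rangle\ge\Big(\frac{c}{1+T}-O(\epsilon)-o(1)\Big)L .$$

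Fix $\epsilon$, and hence $\Pi$, so that the right side is $\gtrsim_TL$.

The inner product $\langle\Theta_y,\Theta_{y'}\rangle$ is a fixed polynomial, without constant term, in the inner products of $q_y,\tilde q_y$ with $q_{y'},\tilde q_{y'}$. Each of those is

$$\lesssim\sum_l(1+|x_l-y|)^{-3}(1+|x_l-y'|)^{-3}.$$

By (R1), every $L^p$ norm of this sum is $\lesssim_p(1+|y-y'|)^{-3}$. Thus $\mathbb E\|\Theta\|^2\lesssim_TL$. Cauchy–Schwarz now gives $\mathbb E\|v\|^2\gtrsim_TL$. ∎

## III. Late times

We prove Proposition 2. Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $R=T^2$ and $\ell=T^{-1+\eta}$, and let $\tau\ge T$. We sort the pairs in (3) by $r=x_i-x_j$.

**Distant pairs.** Inserting $\chi(r/R)$ in (3) convolves $D_L$ with a kernel of unit integral and width $1/R$. By (2), this changes $D_L$ by $O(T^{-2})$.

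**Intermediate pairs.** We show that the weight $\theta(r)=\chi(r/R)-\chi(r/\ell)$ contributes $O(T^{-2})+o(1)$, uniformly in $\tau\ge T$.

First insert a smooth cutoff $\zeta(x_i/L)$ that restricts $x_i$ to $|x_i|\le(1-\epsilon)L$. By (R1), (R2) and Cauchy–Schwarz, the error vanishes when $L\to\infty$ and then $\epsilon\to0$.

Fix $i$, and write $\xi_l=x_l-x_i$. We integrate by parts along the vector field

$$X=\sum_l\chi(2\xi_l/\ell)\,\partial_{x_l},$$

which moves $x_i$ together with its close neighbors. On the support of $\theta$ we have $Xe^{i\tau r}=i\tau e^{i\tau r}$. The field is tangent to the walls $x_k=x_l$ and moves no level near a spectral edge. There are thus no boundary terms.

Let $F_S$ denote $F$ with weights $1_{l\in S}$. Put $Y(S)=W(x_i)\,[W(x_i)+|F_S(x_i)|]\ge1$. For every set $S$ of levels and every $m\ge1$,

$$\big|X^m\log|\Delta(S)|\big|\lesssim_m\ell^{-m}Y(S).\tag{S6}$$

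To verify this, note that

$$X\log|x_k-x_l|=\frac{\chi(2\xi_k/\ell)-\chi(2\xi_l/\ell)}{\xi_k-\xi_l}.$$

This function is smooth, and it vanishes unless one of the two levels is within $\ell/2$ of $x_i$. After $m-1$ further derivatives, each pair with $|\xi_k|,|\xi_l|\le2$ contributes $O(\ell^{-m})$. A pair with $|\xi_l|>2$ contributes

$$g_m(\xi_k)\frac{\xi_l}{1+\xi_l^2}+O\!\left(\frac{\ell^{-m}}{1+\xi_l^2}\right),\qquad|g_m|\lesssim_m\ell^{-m}.$$

Summing over $k,l\in S$ gives (S6).

Let $\langle\cdot\rangle$ be the average over $n$-subsets of the whole spectrum with weights $\Delta(S)^2/Z$. Cauchy–Binet gives

$$P_{ij}=\frac1Z\sum_{S'}\pm\,|\Delta(S'\cup i)|\,|\Delta(S'\cup j)| ,$$

where $S'$ runs over the $(n-1)$-subsets avoiding $i,j$. The signs depend only on the ordering of the levels. Leibniz's rule, (S6) and Cauchy–Schwarz then yield

$$|X^mP_{ij}|\lesssim_m\ell^{-m}\langle Y^{2m}\rangle^{1/2}.$$

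Let $S_c$ be the set of chaotic levels. Applying $X^m$ to the logarithm of the joint density gives $O(\ell^{-m}Y(S_c))$. Here we use (S6), together with the fact that the one-body terms have bounded derivatives in the bulk, uniformly in $\epsilon$ for large $L$. The same bound holds for $X^{m-1}\operatorname{div}X$. Derivatives of $\theta\zeta$ are $O(\ell^{-m})$.

After $k$ integrations by parts, the intermediate pairs therefore contribute

$$\lesssim_k\frac{(\tau\ell)^{-k}}L\,\mathbb E\sum_i\#\{j:|x_j-x_i|\le R\}\left(\langle Y^{2k}\rangle^{1/2}+Y(S_c)^k\right)\lesssim_kR\,(\tau\ell)^{-k}.$$

The last step uses Cauchy–Schwarz, (R1) and (S1). Taking $k\ge4/\eta$ gives $O(T^{-2})$.

**Close pairs.** The remaining weight is $\chi(r/\ell)$. By (R1) it contributes $O(\ell)+o(1)$, which proves the first assertion of Proposition 2.

For the second assertion take $T=\tau$. Chaotic pairs contribute $O(\ell^2)+o(1)$ by (R3). In every other pair we may, by symmetry, take the second level to be regular. We integrate over its position $x_i+r$. At cost $o(1)$, its intensity can be replaced by $\lambda(x_i)$.

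Consider the $L-1$ levels other than this one. Let $P'$ be their projector, and define

$$G_i=\Big|\sum_{l\ne i}\frac{P'_{ll}}{x_i-x_l}\Big|+\Big(\sum_{l\ne i}\frac1{(x_i-x_l)^2}\Big)^{1/2}.$$

We claim that

$$|P(x_i,x_i+r)-\mathcal L_{x_i}(r)|\lesssim\min\{1,|r|G_i\}.\tag{S7}$$

Both terms on the left are bounded, so we may assume that $|r|G_i$ is small. With $x=x_i$ and $y=x+r$, consider the three ratios

$$\frac{Z_1(x,y)}{Z_1(x)},\qquad\frac{Z_1(y)}{Z_1(x)},\qquad\frac{Z_2(x,y)}{Z_2(x)} .$$

Each is an average of the form (S3), with $1+g_l$ equal to $1+r/(x-x_l)$ or its square. Its logarithm is $\sum_lP^{x,m}_{ll}g_l+O(\sum_lg_l^2)$. By (S4), this is $O(|r|G_i)$. Substituting in (5) proves (S7).

Let $d_i$ be the distance from $x_i$ to its nearest neighbor, and give $F$ the weights $P'_{ll}$. Then

$$G_i\lesssim|F(x_i)|+W(x_i)(1+1/d_i).$$

Restrict to the event that all levels lie in $[-2L,2L]$, at cost $o(1)$. By (R1), the expected number of $i$ with $d_i\le s$ is then $\lesssim sL$. Together with (S1) and Hölder's inequality, this gives $\mathbb E\sum_iG_i^{1-\eta}\lesssim L$. Replacing $P$ by $\mathcal L$ therefore costs $O(\ell^{2-\eta})=O(\tau^{-2+3\eta})$.

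Finally, $|\partial_r^k\mathcal L|\le k!\,|r|^{-k}$ for every $w$. Integration by parts shows that removing the cutoff $\chi(r/\ell)$ costs $O(\ell(\tau\ell)^{-k})$ for any $k\ge2$.

Each level $i$, regular or chaotic, now contributes a nonnegative multiple of $aw\,e^{-\tau w}$. Keeping only the regular ones gives $\mathcal I_L(\tau)+o(1)$. Since $2-3\eta>1.98$, the proof is complete. ∎

## IV. Abundance of narrow Lorentzians

We prove Proposition 3. The plan is to find a point where $w$ is not small and a nearby point where it is far below $1/\tau$. Between them, $w$ must be close to $1/\tau$ on a set of controlled size.

Fix $h>0$ so small that

$$\int_{|E|\le h}\sigma\,dE>1.27h,\qquad\int_{|E|>h}\frac{\sigma}{E^2}\,dE>\frac{1.25}h .\tag{S8}$$

We will then choose $\delta\le h/400$ and $\rho_1\le\delta/2$. Implied constants may depend on $h$ and $\delta$. We fix $n\in[(1-3\delta)L,(1-2\delta)L]$ and set $g=\frac23\log\tau$. All levels in this section belong to the background.

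**Step 1: a smoothed width.** For $z=x+i$, define

$$u(x)=\log\frac{Z_2(z)}{Z_0+2Z_1(z)},\qquad\Lambda(x)=\sum_l\log\left(1+\frac1{(x-x_l)^2}\right).$$

Termwise, $Z_m(x)\le Z_m(z)\le e^{m\Lambda}Z_m(x)$. Hence

$$u-2\Lambda\le\log w^{-2}\le u+\Lambda .\tag{S9}$$

By (S3) and (S4), with weights $P_{ll}$ in $F$,

$$|u'|\lesssim1+|F| .\tag{S10}$$

The ratio $Z_2(z)/Z_1(z)$ is the reproducing kernel at $z$ for degree $<n-1$ and weights $|x_l-z|^2\ge1$. Its extremal characterization gives

$$\frac{p(x)^2}{\sum_l|x_l-z|^2p(x_l)^2}\le\frac{Z_2(z)}{Z_1(z)}\le K(z)\qquad(\deg p<n-1).\tag{S11}$$

For the first inequality we also used $|\pi_S(z)|\ge|\pi_S(x)|$. Two consequences are

$$u\le\log K(x)+\Lambda,\qquad e^u\ge\frac{Z_2(z)}{3Z_1(z)}\ \text{ whenever }Z_2(z)\ge Z_1(z).\tag{S12}$$

**Step 2: points where the kernel is bounded.** Let $K'$ be the kernel for degree $<n'=\lceil(1-\delta)L\rceil$. Take $x_0$ uniform on $|x_0|\le hL/20$. We show that, for large $L$,

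$$\Pr\{K'(x_0)\le6/\delta\}\ge\delta .\tag{S13}$$

By (S5), $\mathbb E\int\sigma(E)\,dE/(1+K'(LE))\ge\delta/2-o(1)$. We must show that this integral concentrates on $|E|\le h/20$. As in the theory of discrete orthogonal polynomials [20], we use a polynomial that vanishes on most levels:

$$\Omega_1(x)=\prod_{|x_l|>\delta L}(x-x_l).$$

By (R2), its degree is below $n'$ with probability tending to one. On that event,

$$K'(x)\ge\frac{\Omega_1(x)^2}{L\max_{|y|\le\delta L}\Omega_1(y)^2}.$$

The logarithmic potential of $\sigma$ is $E^2+\text{const}$ on $[-1,1]$. Removing the interval $[-\delta,\delta]$ changes it by $O(\delta\log\frac1\delta)$, uniformly.

Weak convergence of compactly supported measures implies $L^1$ convergence of their potentials. When the limiting potential is continuous, it also bounds their maxima on compact sets from above (the principle of descent [21]). Therefore, in measure with respect to $E$ and the randomness,

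$$\frac1{2L}\log K'(LE)\ge E^2-O\!\left(\delta\log\tfrac1\delta\right)-o(1).$$

Fix $\delta$ so small that the right side is positive for $|E|\ge h/20$. That region then contributes $o(1)$ to the integral. The central region contributes at least $\delta/3$. The set $K'>6/\delta$ accounts for at most $\delta/6$ of this, and (S13) follows.

**Step 3: opening a void.** Let $I$ be the interval of half-length $g$ centered at $x_c=x_0+g^2$. The probability that $I$ contains no regular level is at least

$$(1-o(1))\,e^{-4g/\pi}=(1-o(1))\,\tau^{-8/(3\pi)} .\tag{S14}$$

We realize the conditioned background by resampling the regular levels in $I$ from the complement of $I$. It still satisfies (R1). It also inherits every event whose probability tends to one as $L\to\infty$, including the event that all levels lie in $[-2L,2L]$.

For large $\tau$ and then large $L$, the following hold together with probability at least $\delta/2$.

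1. Before resampling, $K'(x_0)\le6/\delta$, and at most $4g$ levels are moved.
2. The interval $I$ contains at most $g/400$ chaotic levels.
3. After resampling, $W\le g^{1/2}$ on the window $|x-x_0|\le3g^2$. Levels in this window are at least $g^{-3}$ apart, and none is within $1/g$ of $x_0$.

Indeed, the first part of item 1 is (S13). Item 2 fails with probability $O(\rho)$ by (R1), and we choose $\rho_1$ to make this at most $\delta/4$. The other conditions fail with probability tending to zero as $g\to\infty$, by Chebyshev's inequality, (R1) and (S1).

Let $d(x)$ be the distance from $x$ to the nearest level. Item 3 implies, for $|x-x_0|\le2g^2$,

$$\Lambda(x)\le2\log_+\frac1{d(x)}+O(g^{1/2}\log g).\tag{S15}$$

The void does not spoil the bound at $x_0$. Let $y_l$ be the original positions of the moved levels. With $d=\lfloor\delta L/(8g)\rfloor$, put

$$Q(x)=\prod_l\big[f_d(x-x_0)-f_d(y_l-x_0)\big].$$

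This polynomial has degree at most $\delta L$, vanishes at each $y_l$, and is bounded by $1$ on $[-2L,2L]$. By (S2), $Q(x_0)=1-O(1/g)\ge\frac12$.

Multiplying any polynomial of degree $<n$ by $Q$ gives an admissible polynomial for $K'$ in the original background. Hence the new kernel satisfies $K(x_0)\le4K'(x_0)\le24/\delta$. By (S12) and (S15),

$$u(x_0)\le O(g^{1/2}\log g).\tag{S16}$$

**Step 4: a large value inside the void.** Let $y_1,\dots,y_k$ now denote the chaotic levels in $I$. The mean of $\log|\sin|$ over a period is $-\log2$. So there is a point $x_1$ with $|x_1-x_c|\le g/10$ and

$$\prod_l|\sin(5\pi(x_1-y_l)/g)|\ge2^{-k}.$$

Fix a real Schwartz function $\varphi$ with $|\varphi|\le\varphi(0)=1$ and Fourier support in $[-0.05,0.05]$. With $r=x-x_1$, define

$$G(r)=\varphi(r)\,\cosh\!\left(1.6\sqrt{g^2-(x-x_c)^2}\right)\prod_{l=1}^k\sin\frac{5\pi(x-y_l)}g .$$

At fixed $\tau$, these functions form a bounded subset of Schwartz space. Their Fourier support lies in $[-1.7,1.7]$, because $k\le g/400$. We have $|G|\le1$ at every level, while $|G(0)|\ge e^{1.58g}$ for large $g$.

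We now convert $G$ into a polynomial. Let $J=[-hL,hL]$ and $\Omega(x)=\prod_{x_l\notin J}(x-x_l)$. On $J$, convexity gives

$$-(\log|\Omega|)''=\sum_{x_l\notin J}\frac1{(x-x_l)^2}\ge\sum_{x_l\notin J}\left(\frac1{x_l^2}+\frac{2x}{x_l^3}\right).$$

Put $\gamma=0.62/(hL)$. By (R2), (S8) and the symmetry of $\sigma$, the right side is at least $2\gamma$ throughout $J$, with probability tending to one.

The slope $(\log|\Omega|)'$ is monotone on $J$. At $\pm hL/10$ its limiting modulus is at most $\frac2\pi\log\frac{11}9<0.13$. Therefore $\nu=(\log|\Omega|)'(x_1)$ obeys $|\nu|\le0.13$, and

$$|\Omega(x)/\Omega(x_1)|\le e^{\nu r-\gamma r^2}\qquad(x\in J).\tag{S17}$$

Let $m=\lfloor1.25hL\rfloor$. The functions $p_0(r)e^{\nu r-\gamma r^2}$ with $\deg p_0<m$ span the lowest $m$ eigenstates of the oscillator

$$\mathcal H=\frac{(2\gamma r-\nu)^2-\partial_r^2}{4\gamma m}.$$

All its other eigenvalues exceed $1$. Decompose $G=p_0e^{\nu r-\gamma r^2}+G^\perp$ accordingly. For each integer $j\ge1$,

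$$\|G^\perp\|_2^2+\|\partial_rG^\perp\|_2^2\lesssim\langle G^\perp,\mathcal HG^\perp\rangle\le\|\mathcal H^jG\|_2^2 .$$

As $L\to\infty$ we have $\gamma\to0$ and $4\gamma m\to3.1$. Hence, uniformly in $G$ and $\nu$,

$$\|\mathcal H^jG\|_2\le\left(\frac{0.13^2+1.7^2}{3.1}\right)^j\|G\|_2+o(1).$$

The ratio in parentheses is below $1$, and $j$ is arbitrary. So $G^\perp\to0$ in the Sobolev space $H^1$, and therefore uniformly.

With $d=\lfloor\delta L/2\rfloor$, take

$$p(x)=\frac{\Omega(x)}{\Omega(x_1)}\,p_0(r)\,f_d(r).$$

By (S8), $J$ contains at least $1.265hL$ levels with probability tending to one. Since $\delta\le h/400$, it follows that $\deg p<n-1$.

The polynomial $p$ vanishes at all levels outside $J$. At the levels in $J$, (S17) and (S2) give $|p|\lesssim1/(1+r^2)$. Also $p(x_1)=G(0)+o(1)$. The left side of (S11) at $x_1$ is thus $\gtrsim e^{3.16g}/W(x_1)$. By (S12) and item 3, for large $\tau$,

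$$u(x_1)\ge2.1\log\tau .\tag{S18}$$

**Step 5: the intermediate value.** Item 3, (S16) and (S18) concern only the conditioned background. By (S14), they hold with unconditional probability $\gtrsim\tau^{-8/(3\pi)}$.

By (S1) with large $p$, the event that $|F|>\tau^\eta$ somewhere in the window has probability $O(1/\tau)$. Since $8/(3\pi)<0.85$, the three properties and the bound $|F|\le\tau^\eta$ hold together with probability at least $\tau^{-0.85}$.

On this event, $u$ takes the value $(2+5\eta)\log\tau$ between $x_0$ and $x_1$. By (S10), it stays within $1$ of this value on an interval of length $\asymp\tau^{-\eta}$.

By item 3, $d(x)\gtrsim\tau^{-\eta}$ on at least half of that interval. There (S15) gives $\Lambda\le2.2\,\eta\log\tau$ for large $\tau$. Equations (S9) and (S12) then imply

$$\tau^{-1-4\eta}\le w\le\tau^{-1},\qquad K\ge1,\qquad a\ge\tfrac13 .$$

The expected integral of $\lambda^2aw\,e^{-\tau w}$ over the window is therefore

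$$\gtrsim\tau^{-0.85}\,\tau^{-\eta}\,\tau^{-1-4\eta}=\tau^{-1.875}.$$

The window has length $6g^2$, and its center is uniform on an interval of length $hL/10$. The permitted values of $n$ make up a fraction $\delta+o(1)$ of all values. Consequently

$$\liminf_{L\to\infty}\mathcal I_L(\tau)\gtrsim\frac{\tau^{-1.875}}{(\log\tau)^2},$$

which exceeds $\tau^{-1.88}$ for large $\tau$. ∎
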